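\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\av}[1]{\langle#1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Conservative solutions with inflow and outflow]{Global conservative
solutions of the Camassa--Holm equation on an interval with inflow and outflow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35Q53, 35G31; Secondary: 35A02, 35D30}
\keywords{Camassa--Holm equation, conservative solutions, inflow and outflow}

\begin{abstract}
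We construct global conservative solutions of the Camassa--Holm equation on an
interval, for finite energy data, boundary velocities of arbitrary sign, and
prescribed incoming slope. The solution that loses energy only during outflow
is unique if outflow always sets in at least linearly in time. This rate is sharp.
\end{abstract}
\maketitle

\section{Introduction}

The Camassa--Holm (CH) equation \cite{CH},
\begin{equation}\label{eq:CH}
  u_t-u_{txx}+\kappa u_x+3uu_x-2u_xu_{xx}-uu_{xxx}=0,
\end{equation}
with $\kappa\in\R$, describes unidirectional waves on shallow water \cite{CL}.
Its solutions may break, meaning that $u_x$ becomes unbounded in finite time
\cite{CE}. In the absence of boundaries one can continue them without loss of
energy. Such conservative solutions were constructed in \cite{BC,HR} for data in
$H^1(\R)$, in \cite{HR3} for periodic data, and in \cite{GHR} for data with
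distinct limits at $\pm\infty$. Their uniqueness in $H^1(\R)$ was proved in
\cite{BCZ}.

Less is known when waves are generated at a boundary or leave through it.
Homogeneous boundary conditions are treated in \cite{EY}, and \cite{BS}
represents regular solutions on the half-line by a Riemann--Hilbert problem.
Coclite and Karlsen \cite{CK} obtained a global weak solution and weak-strong
uniqueness for an initial-boundary value problem for the hyperelastic rod
equation, which includes the CH equation. On an interval with inflow and
outflow, Perrollaz \cite{P} prescribed $u$ at both ends and the momentum
$u-u_{xx}$ where the flow enters, and he proved local existence of solutions
with bounded momentum. Noisette \cite{N} showed that these are unique. They
cease to exist when a wave breaks. At lower regularity one has to write
\eqref{eq:CH} as
\begin{equation}\label{eq:sys}
  u_t+uu_x+P_x=0,\qquad P-P_{xx}=u^2+\kappa u+\tfrac12u_x^2,
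\end{equation}
and Noisette asks, in the introduction of \cite{N}, which boundary conditions
this formulation needs. To our knowledge there is no earlier construction of
conservative solutions with inflow and outflow, and no uniqueness theorem for
them.

Here we answer this question in the energy space. We consider \eqref{eq:sys}
for $0<x<L$ with
\begin{equation}\label{eq:bc}
  u(t,0)=a_0(t),\qquad u(t,L)=-a_L(t),\qquad
  u_x(t,i)=g_i(t)\ \text{ if } a_i(t)>0,
\end{equation}
where $i\in\{0,L\}$. Thus $a_i$ is the inward velocity at the end $i$, and the
slope is prescribed only during inflow. We prove that a global conservative
solution exists for all initial data in $H^1$, all absolutely continuous $a_i$,
and all $g_i$ that carry finite energy into the interval in finite time
(Theorem~\ref{th:exist}). Nothing is assumed about the size of the data or about
the zeros of $a_i$.

Uniqueness depends on how the outflow begins. Suppose that for each $i$ and each
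$t_0\ge0$ there are $c,\delta>0$ such that
\begin{equation}\label{eq:N}
  a_i\ge0\ \text{ on }[t_0,t_0+\delta]
  \qquad\text{or}\qquad
  a_i(t)\le-c(t-t_0)\ \text{ on }[t_0,t_0+\delta].
\end{equation}
This holds for $C^1$ functions with simple zeros, and for all nonnegative
functions, in particular for a solid wall. Under \eqref{eq:N} there is exactly
one global conservative solution that loses energy only during outflow
(Theorem~\ref{th:unique}). The linear rate is sharp: for $a_0(t)=-t^p$ with any
$p>1$ we find $H^1$ data with two such solutions (Theorem~\ref{th:nonunique}).
We also show that the slope cannot be replaced by the momentum in \eqref{eq:bc}.
Even constant boundary data then rule out global solutions of finite energy
(Theorem~\ref{th:momentum}).

We label particles by position plus cumulative energy, as in \cite{HR}. As in
\cite{GHR}, the energy variable is $u_x^2$ alone, and the total energy, which is
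not conserved, is controlled by Gronwall's lemma. Characteristics are selected by
the method of \cite{BCZ}, and the equation along them comes from the averaging
argument of Dafermos \cite{D}. The boundary brings two new difficulties. During
outflow the boundary data for $P$ are unknown and only square integrable in
time. Moreover, the particles that are present in the interval depend on the
solution, and their exit times are unstable near the zeros of $a_i$.

\section{Eulerian formulation}

Throughout, $i$ ranges over $\{0,L\}$, and we write $a^\pm=\max(\pm a,0)$,
\begin{equation*}
  f(u)=u^2+\kappa u,\qquad F=f(u)-P.
\end{equation*}
Smooth solutions of \eqref{eq:sys} satisfy
\begin{equation}\label{eq:energy}
  (u_x^2)_t+(uu_x^2)_x=2Fu_x .
\end{equation}
Evaluating the first equation of \eqref{eq:sys} at the boundary gives
\begin{equation*}
  -P_x(t,0)=\dot a_0+j_0,\qquad P_x(t,L)=\dot a_L+j_L,\qquad j_i=a_iu_x(t,i).
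\end{equation*}
Neumann data of this form were used for the Degasperis--Procesi equation in
\cite{CKK}. Here $j_i$ is given when $a_i\ge0$. During outflow it is an unknown,
which acts as a multiplier for the Dirichlet condition. Let
\begin{equation*}
  K(x,z)=\frac{\cosh(\min(x,z))\cosh(L-\max(x,z))}{\sinh L}
\end{equation*}
be the Neumann Green function. If $u_x^2\,dx$ is replaced by a measure $\mu$,
then
\begin{equation}\label{eq:P}
  P=R+\sum_iK(x,i)(\dot a_i+j_i),\qquad
  R=\int_{[0,L]}K(x,z)\big(f(u)\,dz+\tfrac12\,d\mu\big).
\end{equation}

Let $\D$ be the set of pairs $(u,\mu)$ where $u\in H^1(0,L)$ and $\mu$ is a finite
positive measure on $[0,L]$ with absolutely continuous part $u_x^2\,dx$. We always
assume that the initial data $(\bar u,\bar\mu)$ belong to $\D$, that $g_i$ is
measurable, and that
\begin{equation*}
  a_i\in W^{1,1}_{\rm loc}([0,\infty)),\quad
  a_i^+g_i^2\in L^1_{\rm loc}([0,\infty)),\quad
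  \bar u(0)=a_0(0),\quad \bar u(L)=-a_L(0).
\end{equation*}

\begin{definition}\label{def:sol}
A pair $(u,\mu)$ is a \emph{relaxed solution} on $[0,T]$ if there are
$j_i\in L^1(0,T)$ and finite positive measures $\omega_i$ on $[0,T)$ such that the
following holds.

{\rm(i)} The function $u$ is continuous on $[0,T]\times[0,L]$, with $u(0)=\bar u$,
$u(t,0)=a_0(t)$ and $u(t,L)=-a_L(t)$. The measures $\mu(t)$ on $[0,L]$ have bounded
mass, $u(t)\in H^1$, and $\mu(t)\ge u_x^2(t)\,dx$.

{\rm(ii)} We have $u_t+uu_x+P_x=0$ in distributions, with $P$ given by
\eqref{eq:P}, and $j_i=a_ig_i$ almost everywhere on $\{a_i\ge0\}$.

{\rm(iii)} We have $\omega_i(\{a_i>0\})=0$, and for all $t\in[0,T]$ and
$\varphi\in C^1([0,T]\times[0,L])$,
\begin{multline}\label{eq:bal}
  \int\varphi(t)\,d\mu(t)=\int\varphi(0)\,d\bar\mu
  +\int_0^t\Big(\int(\varphi_t+u\varphi_x)\,d\mu+\int_0^L2Fu_x\varphi\,dx\Big)ds\\
  +\sum_i\Big(\int_0^t\varphi(s,i)a_i^+g_i^2\,ds
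  -\int_{[0,t)}\varphi(s,i)\,d\omega_i(s)\Big).
\end{multline}

It is \emph{conservative} if $(u(t),\mu(t))\in\D$ for all $t$ and
$\mu(t)=u_x^2(t)\,dx$ for almost all $t$. A conservative solution is
\emph{reflecting} if $\omega_i([t_1,t_2))=0$ whenever $a_i\ge0$ on $[t_1,t_2]$.
\end{definition}

Thus a conservative solution satisfies \eqref{eq:sys} and \eqref{eq:energy} in
distributions, the incoming energy is the prescribed one, and $\omega_i$ records
the energy that leaves. Energy can concentrate at a boundary point at a time when
$a_i=0$. A reflecting solution keeps it, unless outflow follows immediately.
Classical solutions are reflecting, with $\omega_i=a_i^-u_x^2(t,i)\,dt$.

By \eqref{eq:bal}, $\mu$ is weakly left continuous and
$\omega_i(\{t\})\le\mu(t,\{i\})$. If \eqref{eq:bal} is only known for almost every
$t$, then it holds for all $t$ once $\mu$ is replaced by its left continuous
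representative. The reflection $u(t,x)\mapsto-u(t,L-x)$, $\kappa\mapsto-\kappa$
exchanges the two ends, so we will usually argue at $x=0$ only. Finally, (ii) can
be written as
\begin{equation}\label{eq:HS}
  u_t+uu_x=\dot a_0+j_0+\tfrac12\mu(t,[0,x])+\int_0^xF\,dz .
\end{equation}

\section{Lagrangian variables}

Let $(u,\mu)$ be a relaxed solution on $[0,T]$, and set
\begin{equation*}
  Z(t)=\omega_0([0,t))-\int_0^t(a_0+a_0^+g_0^2)\,ds,\qquad
  Z^*(t)=Z(t)+L+\mu(t,[0,L]).
\end{equation*}
For $Z(t)\le\beta\le Z^*(t)$ let $X(t,\beta)$ be the unique $x\in[0,L]$ with
\begin{equation*}
  \mu(t,[0,x))\le\beta-Z(t)-x\le\mu(t,[0,x]).
\end{equation*}
We put $X=0$ for $\beta<Z(t)$ and $X=L$ for $\beta>Z^*(t)$. Let
\begin{equation*}
  G(t,x)=\int_0^x(1+2F)u_x\,dz,\qquad \gamma(t)=1+\norm{F(t)}_{L^\infty}\in L^1(0,T).
\end{equation*}
Since $2\abs{u_x}dx\le dx+\mu$, the functions $X$ and $u(t,X)$ are $1$-Lipschitz in
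$\beta$, and $G(t,X)$ is $\gamma(t)$-Lipschitz. Hence
\begin{equation}\label{eq:beta}
  \beta_t=G(t,X(t,\beta)),\qquad \beta(0,\xi)=\xi,
\end{equation}
defines increasing, uniformly bi-Lipschitz maps $\beta(t,\cdot)$ of $\R$. We define
\begin{equation*}
  y=X(t,\beta),\qquad U=u(t,y),\qquad H=\beta-Z-y,\qquad h=H_\xi .
\end{equation*}
Differentiating \eqref{eq:beta} we find, with $F$ evaluated at $(t,y)$,
\begin{equation}\label{eq:betaxi}
  \beta_\xi=y_\xi+h,\qquad \beta_{\xi t}=(1+2F)U_\xi .
\end{equation}
The labels that are present at time $t$ form the interval
\begin{equation*}
  A(t)=\{\xi\mid Z(t)<\beta(t,\xi)<Z^*(t)\}=(\xi_0(t),\xi_L(t)).
\end{equation*}
The map $y(t,\cdot)$ pushes the measures $y_\xi\,d\xi$, $U_\xi\,d\xi$ and $h\,d\xi$ on
$A(t)$ forward to $dx$, $u_x\,dx$ and $\mu(t)$. The construction treats both ends
alike. Indeed, \eqref{eq:bal} with $\varphi=1$ gives
$dZ^*=(G(t,L)+a_L+a_L^+g_L^2)\,dt-\omega_L$, so the reflection replaces $\beta-Z$ by
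$Z^*-\beta$ and $\xi$ by $Z^*(0)-\xi$.

\begin{lemma}\label{lem:char}
For every $\xi$ the function $y(\cdot,\xi)$ is Lipschitz, and $y_t=U$ whenever
$0<y<L$.
\end{lemma}

\begin{proof}
Let $k_\epsilon$ be an even mollifier supported in $[-\epsilon,\epsilon]$, and let
$B_\epsilon$ be the convolution in $x$ of $Z(t)+x+\mu(t,[0,x])$ with $k_\epsilon$.
For $\epsilon<x<L-\epsilon$, \eqref{eq:bal} shows that $B_\epsilon$ is absolutely
continuous in $t$ and
\begin{equation*}
  B_{\epsilon,t}+u_\epsilon B_{\epsilon,x}=G*k_\epsilon,\qquad
  u_\epsilon=\frac{(u+u\mu)*k_\epsilon}{1+\mu*k_\epsilon}.
\end{equation*}
The field $u_\epsilon$ is Lipschitz in $x$, and it is an average of nearby values
of $u$. Suppose that $0<y(t_0,\xi)<L$. Choose $x_\epsilon$ within $2\epsilon$ of
$y(t_0,\xi)$ with $B_\epsilon(t_0,x_\epsilon)=\beta(t_0,\xi)$, and solve
$\dot y_\epsilon=u_\epsilon(t,y_\epsilon)$, $y_\epsilon(t_0)=x_\epsilon$. The solution
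stays away from the boundary on a neighborhood of $t_0$ that does not depend on
$\epsilon$. The function $\beta_\epsilon=B_\epsilon(t,y_\epsilon)$ satisfies
$\abs{X(t,\beta_\epsilon)-y_\epsilon}\le\epsilon$, and therefore
\begin{equation*}
  \big|\dot\beta_\epsilon-G(t,X(t,\beta_\epsilon))\big|
  =\big|(G*k_\epsilon)(t,y_\epsilon)-G(t,X(t,\beta_\epsilon))\big|
  \le C\gamma(t)\sqrt\epsilon .
\end{equation*}
By Gronwall's lemma $\beta_\epsilon\to\beta(\cdot,\xi)$ uniformly. Hence
$y_\epsilon\to y(\cdot,\xi)$, and $y_t=U$ near $t_0$.

If $y(t_0,\xi)=0$, then $y(\cdot,\xi)\le y(\cdot,\xi')$ for labels $\xi'$ with
$y(t_0,\xi')$ positive and arbitrarily small. So $y(\cdot,\xi)$ is continuous at
$t_0$, and likewise if $y(t_0,\xi)=L$. It follows that it is Lipschitz with
constant $\norm{u}_{L^\infty}$.
\end{proof}

\begin{lemma}\label{lem:ode}
Let $J$ be a compact time interval, and let $\Xi$ be an interval of labels such
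that, for each $\xi\in\Xi$, we have $0<y(t,\xi)<L$ for almost every $t\in J$. Then
$U(\cdot,\xi)$ is absolutely continuous on $J$ for $\xi\in\Xi$, and
\begin{equation}\label{eq:Ut}
  y_t=U,\qquad U_t=-P_x(t,y)=\dot a_0+j_0+\tfrac12H+\int_0^yF\,dz .
\end{equation}
For almost every $\xi\in\Xi$,
\begin{equation}\label{eq:lin}
  y_{\xi t}=U_\xi,\qquad U_{\xi t}=\tfrac12h+Fy_\xi,\qquad h_t=2FU_\xi .
\end{equation}
\end{lemma}

\begin{proof}
We have $y_t=U$ almost everywhere by Lemma~\ref{lem:char}. As long as
$y<L-\epsilon$,
\begin{equation*}
  \frac{d}{dt}\frac1\epsilon\int_y^{y+\epsilon}u\,dx
  =-\frac1\epsilon\int_y^{y+\epsilon}P_x\,dx
  -\frac{(u(t,y+\epsilon)-u(t,y))^2}{2\epsilon}.
\end{equation*}
The last term is at most $\int_y^{y+\epsilon}u_x^2\,dx$ in size, which tends to zero
boundedly. Thus $U$ is absolutely continuous and $U_t=-P_x(t,y+)$ where $y<L$. In
the same way $U_t=-P_x(t,y-)$ where $y>0$. Both formulas hold almost everywhere,
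and $\mu([0,y))\le H\le\mu([0,y])$. So \eqref{eq:HS} gives \eqref{eq:Ut}. The
right-hand sides of \eqref{eq:Ut} are Lipschitz in $\xi$ with integrable constants.
We may therefore differentiate the time integrated equations, which together with
\eqref{eq:betaxi} gives \eqref{eq:lin}.
\end{proof}

\section{From relaxed to conservative solutions}

The excess of $\mu$ over $u_x^2\,dx$ is transported like the square of the density
in the two-component CH system \cite{GHR2}. We show that none of it enters through
the boundary. In this section $\av{\nu}=\delta^{-1}\nu([0,\delta])$, and functions
are identified with measures.

\begin{theorem}\label{th:relax}
Every relaxed solution is conservative. Moreover,
\begin{equation}\label{eq:j}
  j_i^2\,dt\le(a_i^+g_i)^2\,dt+a_i^-\omega_i\quad\text{as measures on }(0,T),
\end{equation}
and the slope is attained strongly: $(a_0^+)^2\av{(u_x-g_0)^2}\to0$ in
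$L^1_{\rm loc}(0,T)$ as $\delta\to0$, and similarly at $x=L$.
\end{theorem}

\begin{proof}
\emph{Step 1: The interior.} The system \eqref{eq:lin} holds in the relatively open
set $\{(t,\xi)\mid0<y<L\}$. For almost every $\xi$, the times at which $y_\xi=0$ in
this set form a null set. Indeed, at almost all such times $U_\xi=y_{\xi t}=0$, and
then $h=2U_{\xi t}=0$, which contradicts $\beta_\xi>0$. Hence $\mu(t)$ is absolutely
continuous on $(0,L)$ for almost every $t$.

For each $t$ write the absolutely continuous part of $\mu(t)$ as
$(u_x^2+\rho^2)\,dx$ with $\rho\ge0$. Where $y_\xi>0$ its density is $h/y_\xi$, and
$u_x=U_\xi/y_\xi$. Hence $\rho\,dx$ is the push-forward of
$(y_\xi h-U_\xi^2)^{1/2}d\xi$. By \eqref{eq:lin} this weight is locally constant in
time. Since $\rho(0)=0$, we get
\begin{equation}\label{eq:rho}
  \int_0^L\rho(t)\varphi\,dx=\int_0^t\!\!\int_0^Lu\rho\varphi'\,dx\,ds
\end{equation}
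for all $t$ and all $\varphi\in C_c^1(0,L)$. As $\rho(t)$ is bounded in $L^2$, this
extends to Lipschitz functions $\varphi$ that vanish at the ends.

\emph{Step 2: An estimate at the boundary.} We drop the index $0$ from
$a_0,g_0,j_0,\omega_0$. Let $\alpha(t)=\mu(t,\{0\})$ and
$\eta(t)=\int_0^\delta u_x^2\,dx$. Then $\eta\to0$ boundedly as $\delta\to0$, and
$(u-a)^2\le\delta\eta$ on $[0,\delta]$. Let $\chi(x)=(1-x/\delta)^+$. By Step~1 and
approximation we may use $\theta(t)\chi(x)$ with $\theta\in W^{1,1}$ in
\eqref{eq:bal}. This gives
\begin{multline}\label{eq:layer}
  \int_0^T\theta\av{u\mu}\,dt=\int_0^T\dot\theta\int\chi\,d\mu\,dt
  -\Big[\theta\int\chi\,d\mu\Big]_0^T
  +\int_0^T\!\!\int_0^L2\theta\chi Fu_x\,dx\,dt\\
  +\int_0^T\theta a^+g^2\,dt-\int\theta\,d\omega .
\end{multline}
Take $\theta=a$. The right-hand side is bounded, and $2au\ge a^2-\delta\eta$. Hence
\begin{equation}\label{eq:hidden}
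  \int_0^Ta^2\av{\mu}\,dt\le C\quad\text{uniformly in }\delta .
\end{equation}
In particular, $\alpha=0$ almost everywhere on $\{a\ne0\}$, and $a\av{u_x}$ is
bounded in $L^2(0,T)$. Averaging \eqref{eq:HS} over $(0,\delta)$ yields
\begin{equation*}
  \frac{d}{dt}(\av{u}-a)+a\av{u_x}+\frac{(u(t,\delta)-a)^2}{2\delta}
  =j+\frac\alpha2+o(1)\quad\text{in }L^1(0,T).
\end{equation*}
The first term tends to zero in distributions, and the third is at most $\eta$. So
$a\av{u_x}$ converges weakly in $L^2$ to $j+\alpha/2$. This limit vanishes on
$\{a=0\}$, and so does $j$. We conclude that $\alpha=0$ almost everywhere and that
$a\av{u_x}\rightharpoonup j$.

\emph{Step 3: The traces.} Let $0\le\zeta\in C_c^\infty(0,T)$, and let
$\theta=\zeta a$ or $\theta=\zeta a^+$. By \eqref{eq:hidden} and the Cauchy--Schwarz
inequality, $\int\abs{\theta\av{(u-a)\mu}}dt\le C(\int\eta\,dt)^{1/2}\to0$. Since
$\alpha=0$, \eqref{eq:layer} gives
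\begin{equation*}
  \lim_{\delta\to0}\int_0^T\theta a\av{\mu}\,dt
  =\int_0^T\theta a^+g^2\,dt-\int\theta\,d\omega .
\end{equation*}
For $\theta=\zeta a$, weak lower semicontinuity gives \eqref{eq:j}. For
$\theta=\zeta a^+$ the last term vanishes. As $\mu=(u_x^2+\rho^2)\,dx$ for almost
every $t$ and $a^+\av{u_x}\rightharpoonup a^+g$, we obtain
\begin{equation}\label{eq:trace}
  \int_0^T\zeta(a^+)^2\av{\rho^2+(u_x-g)^2}\,dt
  =\int_0^T\zeta(a^+)^2\big(\av{\mu}-2g\av{u_x}+g^2\big)\,dt\to0 .
\end{equation}

\emph{Step 4: Conclusion.} Take $\varphi=1-\chi(x)-\chi(L-x)$ in \eqref{eq:rho}. The
left end contributes the time integral of
$\av{u\rho}\le a^+\av{\rho}+C\sqrt\eta$. By \eqref{eq:hidden} and \eqref{eq:trace}
this bound tends to zero in $L^1(0,T)$. The right end is symmetric. Hence
$\rho(t)=0$ for all $t$.
\end{proof}

\section{Global existence}

We start with an energy estimate, in a form that allows an error term. Let
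\begin{equation*}
  \E(t)=\int_0^Lu^2\,dx+\mu(t,[0,L])+\sum_i\omega_i([0,t)).
\end{equation*}

\begin{lemma}\label{lem:energy}
Assume {\rm(i)} of Definition~\ref{def:sol}, \eqref{eq:bal} for $\varphi=1$, and
\eqref{eq:j}. Assume that $u_t+uu_x+P_x=r$, where $r\in L^1(0,T;L^2)$ and
$|\int_0^t\int_0^Lur\,dx\,ds|\le1$ for $t\le T$. Then $\E\le M$ on $[0,T]$, where $M$
depends only on $L$, $\kappa$, and upper bounds for $T$, $\E(0)$,
$\norm{a_i}_{W^{1,1}}$ and $\norm{a_i^+g_i^2}_{L^1}$.
\end{lemma}

\begin{proof}
Multiply the equation by $2u$ and add \eqref{eq:bal}. The terms $\pm2u^2u_x$ cancel,
and the others are derivatives:
\begin{equation*}
  \E(t)=\E(0)+\int_0^t\Big(\kappa(a_L^2-a_0^2)
  +\sum_i\big(a_i^+g_i^2+2a_iP(s,i)\big)+2\int_0^Lur\,dx\Big)ds .
\end{equation*}
By \eqref{eq:P}, $\abs P\le C(1+\E+\sum_i(\abs{\dot a_i}+\abs{j_i}))$. By
\eqref{eq:j}, $\int_0^t\abs{j_i}ds\le C(1+\E(t))^{1/2}$. Hence
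$\E(t)\le C+C\int_0^t\E\,ds+\frac12\E(t)$, and Gronwall's lemma applies.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $(u^n,\mu^n)$ be conservative solutions on $[0,T]$ whose data converge in the
following sense: $\bar u^n\to\bar u$ uniformly, $\bar\mu^n\to\bar\mu$ weakly,
$a_i^n\to a_i$ in $W^{1,1}$, and $((a_i^n)^+)^{1/2}g_i^n\to(a_i^+)^{1/2}g_i$ in $L^2$.
Then, along a subsequence, $u^n$ converges uniformly and $\omega_i^n$ converges weakly
on $[0,T]$ to a conservative solution with the limit data and its outflow measures.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:energy} and \eqref{eq:j}, $\E^n$ is bounded and $j_i^n$ is bounded
in $L^2$. The norm of $u^n_t$ in the dual of $H^1$ is at most
$C(1+\sum_i(\abs{\dot a_i^n}+\abs{j_i^n}))$, which is equi-integrable in time. So,
along a subsequence, $u^n$ converges uniformly, while $\mu^n\,dt$, $\omega_i^n$ and
$j_i^n$ converge weakly. Then $P^n$, $P_x^n$ and $P^n(\cdot,i)$ converge weakly in
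$L^1$ by \eqref{eq:P}. We can pass to the limit in the equation for $u$. We can also
do so in \eqref{eq:bal} for almost every $t$, after writing
\begin{equation*}
  \int_0^LP^nu_x^n\varphi\,dx=\big[P^nu^n\varphi\big]_0^L-\int_0^Lu^n(P^n\varphi)_x\,dx .
\end{equation*}
The inequality $\mu\ge u_x^2\,dx$ follows from lower semicontinuity. On compact
subsets of $\{a_i>0\}$ we have $a_i^n>0$ for large $n$, so $j_i=a_ig_i$ and
$\omega_i=0$ there. By \eqref{eq:j}, the integral of $(j_i^n)^2$ over $\{a_i=0\}$ is at
most $C\norm{a_i^n-a_i}_{L^\infty}$, so $j_i=0$ on this set. The limit is thus a
relaxed solution, and Theorem~\ref{th:relax} applies.
\end{proof}

We use an upwind scheme for the slope, as in \cite{CKR}. The energy is kept as a
separate unknown, as is done for the Hunter--Saxton equation in \cite{GNS}.

\begin{theorem}\label{th:exist}
For all data there is a global conservative solution. It can be chosen so that
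$\omega_i$ is supported in the closure of $\{a_i<0\}$.
\end{theorem}

\begin{proof}
\emph{Step 1: The scheme.} Let $\Delta x=L/n$, $x_k=k\Delta x$ and $I_k=[x_{k-1},x_k)$
for $1\le k\le n$, with $L$ added to $I_n$. The unknowns are step functions $q$ and
$e$ with values $q_k(t)$ and $e_k(t)$ on $I_k$. Initially they are the cell averages of
$\bar u_x$ and $\bar\mu$. Put
\begin{equation*}
  (q_0,e_0)=(g_0,g_0^2),\qquad (q_{n+1},e_{n+1})=(g_L,g_L^2),\qquad
  u=a_0+\int_0^xq\,dz,
\end{equation*}
and let $u_k=u(t,x_k)$ for $k<n$ and $u_n=-a_L$. With
$\Phi_k(q)=u_k^+q_k-u_k^-q_{k+1}$, and the same formula for $\Phi_k(e)$, we solve
\begin{align*}
  \dot q_k+\frac{\Phi_k(q)-\Phi_{k-1}(q)}{\Delta x}&=\tfrac12e_k+F_k,\\
  \dot e_k+\frac{\Phi_k(e)-\Phi_{k-1}(e)}{\Delta x}&=2F_kq_k .
\end{align*}
Here $F_k$ is the mean of $F$ over $I_k$, and $P$ is given by \eqref{eq:P} with
$\mu=e\,dx$, $j_0=\Phi_0(q)$ and $j_L=-\Phi_n(q)$. This is a Carath\'eodory system
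which is locally Lipschitz in the unknowns. Since $\frac12e+F=-P_{xx}$, summation
gives
\begin{equation}\label{eq:node}
  u_t(t,x_k)+\Phi_k(q)+P_x(t,x_k)=0,\qquad 0\le k\le n .
\end{equation}
For $k=n$ this shows that $u(t,L)=-a_L(t)$. Hence $u_k-u_{k-1}=q_k\Delta x$ for all
$k$. With $c_k^+=u_k^-/\Delta x$ and $c_k^-=u_{k-1}^+/\Delta x$, the quantity
$d_k=e_k-q_k^2$ then satisfies
\begin{equation*}
  \dot d_k=-2q_kd_k+\sum_\pm c_k^\pm\big(d_{k\pm1}-d_k+(q_{k\pm1}-q_k)^2\big).
\end{equation*}
As $c_k^\pm\ge0$, $d_k(0)\ge0$ and $d_0=d_{n+1}=0$, we get $e\ge q^2$. Let
$\omega_0=a_0^-e_1\,dt$ and $\omega_L=a_L^-e_n\,dt$. Then \eqref{eq:j} holds, and so does
\eqref{eq:bal} for $\varphi=1$.

\emph{Step 2: The error.} Let $r=u_t+uu_x+P_x$. We claim that
\begin{equation}\label{eq:r}
  \Big|\int_0^L\varphi r\,dx\Big|\le C\sqrt{\Delta x}\,\norm{\varphi}_{H^1}
  \Big(1+\E+\sum_i(\abs{\dot a_i}+\abs{j_i})\Big).
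\end{equation}
By \eqref{eq:node}, $-u_t$ is the piecewise linear interpolant of
$\Phi_k(q)+P_x(x_k)$. The interpolation error of $P_x$ is at most
$\Delta x\norm{P_{xx}}_{L^1}$ in $L^1$. Let $\varphi^k$ be the integral of $\varphi$
against the hat function at $x_k$. Then
\begin{equation*}
  \sum_{k=0}^n\Phi_k(q)\varphi^k
  =\sum_{k=1}^nq_k\big(u_k^+\varphi^k-u_{k-1}^-\varphi^{k-1}\big)
  +a_0^+g_0\varphi^0-a_L^+g_L\varphi^n .
\end{equation*}
Both $u$ and $\varphi$ are H\"older continuous of order $1/2$. So for $1<k<n$ the
$k$th term on the right differs from $\int_{I_k}\varphi uq\,dx$ by at most
$C\Delta x^{3/2}\abs{q_k}\norm u_{H^1}\norm\varphi_{H^1}$. The remaining terms, and the
integrals over $I_1$ and $I_n$, are bounded by the right-hand side of \eqref{eq:r},
because $\Delta x\abs{q_k}\le\sqrt{\Delta x}\norm q_{L^2}$ and
$a_i^+\abs{g_i}\le\abs{j_i}$. This proves the claim.

Fix $T$, and let $M$ be the constant of Lemma~\ref{lem:energy}. As long as
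$\E\le M+1$, \eqref{eq:r} and \eqref{eq:j} give $\int_0^t\int ur=O(\sqrt{\Delta x})$.
For large $n$ the lemma therefore improves the bound to $\E\le M$, and the scheme has a
solution on $[0,T]$.

\emph{Step 3: The limit.} For $\varphi\in C^2$, multiply the equation for $e_k$ by
$\int_{I_k}\varphi\,dx$ and sum by parts. We obtain \eqref{eq:bal} with an error of at
most
\begin{equation*}
  C\sqrt{\Delta x}\int_0^T\!\!\int_0^Le\,dx\,dt
  +C\Delta x\Big(\int_0^T\gamma\norm q_{L^1}dt
  +\sum_i\int_0^Ta_i^+g_i^2\,dt+\sum_i\omega_i([0,T))\Big),
\end{equation*}
which tends to zero. The proof of Lemma~\ref{lem:compact} now applies unchanged, and a
diagonal argument gives a global conservative solution. The approximate measures
$\omega_i$ are supported in the closure of $\{a_i<0\}$, and so are their limits.
\end{proof}

\section{Uniqueness and continuous dependence}

Let $(u,\mu)$ be a conservative solution on $[0,T]$ with $4T\norm u_{L^\infty}<L$. Fix a
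label $\xi_*$ with $y(0,\xi_*)=L/2$. It stays in the interior and separates the two
ends. We call the end $i$ an \emph{entrance} if $a_i\ge0$ on $[0,T]$ and $\omega_i=0$,
and an \emph{exit} if $a_i\le0$ on $[0,T]$. The square roots in the next lemma were used
for the Hunter--Saxton equation in \cite{Le}.

\begin{lemma}\label{lem:ends}
Suppose that each end is an entrance or an exit.

{\rm(i)} If $0$ is an entrance, then $\xi_0(t)=Z(t)$. If it is an exit, then $\xi_0$ is
nondecreasing. Thus a label belongs to $A(t)$ during an interval of times, whose
endpoints we denote by $\tau(\xi)\le d(\xi)$.

{\rm(ii)} During this interval $(y_\xi,U_\xi,h)=(v^2,vw,w^2)$, where $v,w$ are bounded
and
\begin{equation}\label{eq:vw}
  v_t=\tfrac12w,\qquad w_t=Fv .
\end{equation}
At $t=\tau$, $(v,w)$ is a unit vector that depends only on the data. For the labels that
enter at $i$ it equals $(1,g_i(\tau))/(1+g_i(\tau)^2)^{1/2}$, and $\tau$ pushes Lebesgue
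measure on these labels forward to $a_i(1+g_i^2)\,dt$.

{\rm(iii)} If $0$ is an exit, then
\begin{equation}\label{eq:flux}
  \int_0^{\xi_0(t)}v^2(d(\xi),\xi)\,d\xi=\int_0^t\abs{a_0}ds .
\end{equation}
If in addition $a_0(t)\le-ct$ with $c>0$, then $\xi_0(0+)=\bar\mu(\{0\})$.
\end{lemma}

\begin{proof}
The right-hand side of \eqref{eq:beta} vanishes when $\beta\le Z$. At an entrance $Z$
is nonincreasing, so the label $\xi=Z(t)$ has $\beta=\xi$ up to time $t$. At an exit $Z$
is nondecreasing, so the inequality $\beta\le Z$ persists once it holds. This proves (i).

For almost every $t$ the measure $\mu(t)$ has no atoms, and then $0<y<L$ on $A(t)$. So
Lemma~\ref{lem:ode} applies to each label as long as it is present. For $\xi\in A(0)$ we
have $y_\xi+h=1$ and $y_\xi h=U_\xi^2$ at $t=0$. Let $\xi<0$ enter at $x=0$. The
statement about $\tau$ follows from $Z(t)=-\int_0^ta_0(1+g_0^2)\,ds$. Before time $\tau$
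we have $y=0$, $U=a_0$ and $H\le0$. Hence \eqref{eq:Ut} gives, for $t>\tau$,
\begin{align*}
  y(t,\xi)&=\int_\tau^ta_0\,ds+\int_0^t(U-a_0)\,ds,\\
  U(t,\xi)&=a_0(t)+\int_\tau^ta_0g_0\,ds
  +\int_0^t\Big(\tfrac12H^++\int_0^yF\,dz\Big)ds .
\end{align*}
The two integrals over $(\tau,t)$ are the integrals of $1/(1+g_0^2)\circ\tau$ and of
$g_0/(1+g_0^2)\circ\tau$ over the labels in $(Z(t),\xi)$. Differentiating in $\xi$, and
using $\beta_\xi=1$ at time $\tau$, we find that $(y_\xi,U_\xi,h)$ starts from
$(1,g_0,g_0^2)/(1+g_0^2)$. If $(v,w)$ solves \eqref{eq:vw}, then $(v^2,vw,w^2)$ solves
the linear system \eqref{eq:lin}. This proves (ii).

For (iii), let $v(\cdot,\xi)$ be constant after time $d(\xi)$. Then
\begin{equation*}
  \frac{d}{dt}\int_0^{\xi_*}v^2\,d\xi=\int_{\xi_0(t)}^{\xi_*}vw\,d\xi=y_t(t,\xi_*)-a_0,
  \qquad y(t,\xi_*)=\int_{\xi_0(t)}^{\xi_*}v^2\,d\xi,
\end{equation*}
and \eqref{eq:flux} follows. Labels above $\bar\mu(\{0\})$ start in the interior, so
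$\xi_0(0+)\le\bar\mu(\{0\})$. Labels below it have $v(0)=0$ and hence $\abs v\le Ct$. If
the inequality were strict, \eqref{eq:flux} would give
$ct^2/2\le Ct^2(\xi_0(t)-\xi_0(0+))$ for small $t$, which is false.
\end{proof}

We cannot compare the functions $j_i$ of two solutions pointwise. We remove them by a
change of unknowns, in the manner of the Doss--Sussmann transformation. Let
\begin{equation*}
  \Pi(t,x)=\sum_iK(x,i)\int_0^t(\dot a_i+j_i)\,ds,\qquad
  \tilde U=U+\Pi_x(t,y),\qquad \tilde w=w+\Pi(t,y)v .
\end{equation*}
Then $P=R+\Pi_t$ and $\Pi_{xx}=\Pi$. From \eqref{eq:Ut} and \eqref{eq:vw} we get
$\tilde U_\xi=v\tilde w$ and
\begin{equation}\label{eq:DS}
\begin{gathered}
  \tilde U_t=-R_x+U\Pi,\qquad v_t=\tfrac12(\tilde w-\Pi v),\\
  \tilde w_t=(f(U)-R+U\Pi_x)v+\tfrac12\Pi(\tilde w-\Pi v).
\end{gathered}
\end{equation}
Here $R$, $\Pi$ and their derivatives are evaluated at $(t,y)$, and all of them are
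bounded.

\begin{lemma}\label{lem:local}
Let $(u^1,\mu^1)$ and $(u^2,\mu^2)$ be conservative solutions with the same data.
Suppose that each end is either an entrance for both solutions, or satisfies
$a_i(t)\le-ct$ with $c>0$. Then the solutions agree for small $t$.
\end{lemma}

\begin{proof}
We write $\Delta$ for the difference of corresponding quantities. Constants do not
depend on $T$ as $T\to0$. By Lemma~\ref{lem:ends}, both solutions have the same entry
times, and the sets $A^1(t)$ and $A^2(t)$ differ only at an exit. Let
$A(t)=A^1(t)\cap A^2(t)$, let $\ell(t)$ be the measure of the symmetric difference, and
set
\begin{align*}
  I(t)&=\int_0^t\ell\,ds,\qquad S(t)=\sup_{A(t)}\abs{\Delta y},\qquad
  D(t)=\norm{\Delta\Pi(t)}_{C^1}+\sup_{A(t)}\abs{\Delta U},\\
  N(t)&=S(t)+|\Delta\tilde U(t,\xi_*)|
  +\int_{A(t)}\big(\abs{\Delta v}+\abs{\Delta\tilde w}\big)\,d\xi .
\end{align*}

\emph{Step 1: The boundary terms.} Suppose that $\xi_0^1(t)<\xi_0^2(t)$. The integral of
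$(v^1)^2$ between these labels is $y^1(t,\xi_0^2)=\abs{\Delta y(t,\xi_0^2)}\le S$. The
other cases are alike. So by the Cauchy--Schwarz inequality
\begin{equation}\label{eq:CS}
  \int_{A^m\setminus A}\abs{v^m}d\xi\le2\sqrt{\ell S},\qquad m=1,2 .
\end{equation}
For each solution we have
\begin{equation*}
  a_0+\Pi_x(t,0)=\tilde U(t,\xi_*)-\int_{\xi_0(t)}^{\xi_*}v\tilde w\,d\xi,
\end{equation*}
and similarly at $x=L$. These two values of $\Pi_x$ determine $\Pi(t,\cdot)$. Since also
$|\Delta\tilde U|\le CN$ on $A(t)$, we obtain
\begin{equation}\label{eq:D}
  D\le C\big(N+\sqrt{\ell S}\big).
\end{equation}

\emph{Step 2: The common particles.} For each solution
\begin{equation*}
  R(t,y(\xi))=\int_{\xi_0(t)}^{\xi_L(t)}K(y(\xi),y(\xi'))
  \big(f(U)v^2+\tfrac12w^2\big)(\xi')\,d\xi' .
\end{equation*}
For almost every $t$ the same formula with $K_x$ gives $R_x$. The kernel is smooth on
each side of the diagonal, and the labels are ordered in the same way for both solutions.
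So on $A(t)$ the differences of $R(t,y)$ and of $R_x(t,y)$ are at most $C(N+D+\ell)$. At
the time of entry $\Delta v=0$ and $\abs{\Delta\tilde w}\le D(\tau)v(\tau)$, and
$\Delta\tilde w(0)=0$ for the initial labels. Let
$b=1+\sum_ia_i^+(1+g_i^2)^{1/2}$, which belongs to $L^2(0,T)$. From \eqref{eq:DS},
$y_t=U$ and Lemma~\ref{lem:ends}\,(ii), and then from \eqref{eq:D}, we get
\begin{equation*}
  N(t)\le C\int_0^t(N+\ell+bD)\,ds\le CI(t)+C\int_0^tb^2N\,ds .
\end{equation*}
Hence $N\le CI$. Let $\bar S(t)=\sup_{s\le t}S(s)$. Using \eqref{eq:D} again,
\begin{equation*}
  \bar S(t)\le\int_0^tD\,ds\le CtI(t)+C\big(\bar S(t)\,tI(t)\big)^{1/2},
\end{equation*}
and therefore
\begin{equation}\label{eq:S}
  \bar S(t)\le CtI(t).
\end{equation}
The factor $t$ gained here will compensate for the vanishing of $a_i$.

\emph{Step 3: The exit times.} Let $\Lambda$ be the measure of the set of labels that
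leave at a positive time before $T$ in at least one solution. Then $\Lambda\to0$ as
$T\to0$. By Lemma~\ref{lem:ends}\,(iii) the same labels leave at time zero in both
solutions. Hence $\ell\le\Lambda$, and $\sqrt{\ell S}\le C\Lambda t$ by \eqref{eq:S}.

Consider a label that leaves at $x=0$, say with $0<s=d^2(\xi)<d^1(\xi)$. For
$s<t<d^1(\xi)$ it belongs to $A^1\setminus A$. So by \eqref{eq:CS}, if $T$ is small,
\begin{equation*}
  U^1(t,\xi)=a_0(t)+\int_{\xi_0^1(t)}^\xi v^1w^1\,d\xi'
  \le-ct+C\Lambda t\le-\tfrac12cs .
\end{equation*}
Since $y^2(s,\xi)=0$, \eqref{eq:S} gives $y^1(s,\xi)\le CsI(T)$. As $y^1\ge0$, it follows
that $d^1(\xi)-d^2(\xi)\le CI(T)$. The other cases are symmetric. By Fubini's theorem,
\begin{equation*}
  I(T)=\int\abs{d^1(\xi)-d^2(\xi)}d\xi\le C\Lambda I(T).
\end{equation*}
For small $T$ this forces $I(T)=0$. Then $N=D=0$, so $u^1=u^2$. The measures agree for
almost every $t$, and by left continuity for all $t$.
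\end{proof}

We can now prove the main uniqueness result.

\begin{theorem}\label{th:unique}
If $a_0$ and $a_L$ satisfy \eqref{eq:N}, then there is exactly one global reflecting
conservative solution.
\end{theorem}

\begin{proof}
Suppose that two reflecting solutions agree on $[0,t_0)$, or that $t_0=0$. By left
continuity they have the same value in $\D$ at $t_0$. By \eqref{eq:N},
Lemma~\ref{lem:local} applies with initial time $t_0$, so they agree beyond $t_0$. This
proves uniqueness on every time interval.

By \eqref{eq:N}, the solution of Theorem~\ref{th:exist} is reflecting for a short time.
Suppose that the reflecting solution has a finite maximal time $T^*$. By
Lemma~\ref{lem:energy}, \eqref{eq:j} and \eqref{eq:bal} it extends to a relaxed solution
on $[0,T^*]$. By Theorem~\ref{th:relax} its value at $T^*$ belongs to $\D$. Restarting
from this value gives a contradiction.
\end{proof}

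\begin{corollary}
Suppose that the $a_i$ satisfy \eqref{eq:N} and have finitely many zeros in $[0,T]$.
Suppose that the reflecting solution satisfies $\mu(t,\{i\})=0$ whenever $a_i(t)=0$. Then
it is the only conservative solution on $[0,T]$. Any conservative solutions whose data
converge to its data as in Lemma~\ref{lem:compact} converge to it uniformly.
\end{corollary}

\begin{proof}
Let a second conservative solution agree with the first up to a time $t_0<T$. If
$a_i(t_0)=0$, then it has $\omega_i(\{t_0\})\le\mu(t_0,\{i\})=0$. Since $a_i\ne0$ just
after $t_0$, it is reflecting there, and so the two agree beyond $t_0$. The last claim
follows from Lemma~\ref{lem:compact}.
\end{proof}

\section{Nonuniqueness for slowly starting outflow}

We place infinitely many packets of energy near $x=0$, which break one after another. A
packet that touches the boundary is drained just before it breaks. A packet that has
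broken and expanded again is drained slowly, and it shields the next one. If the outflow
starts slowly enough, both scenarios occur.

\begin{theorem}\label{th:nonunique}
Let $p>1$, $a_0(t)=-t^p$ and $a_L=0$. There is $\bar u\in H_0^1(0,L)$ such that the
problem with initial data $(\bar u,\bar u_x^2\,dx)$ has two global reflecting
conservative solutions which differ on every interval $[0,T]$.
\end{theorem}

\begin{proof}
Let
\begin{equation*}
  t_k=4^{-k},\qquad \lambda_k=Mt_k^{p-1},\qquad M=32\cdot8^{p+1},\qquad
  s_k=\sum_{l\ge k}\lambda_l=4^{p-1}s_{k+1}.
\end{equation*}
We take $k\ge k_0$, where $k_0$ is large and in particular $s_{k_0}\le\min(1,L/4)$.
Packet $k$ is an interval of length $\lambda_k/(1+4t_k^{-2})$ on which
$\bar u_x=-2/t_k$. We put the packets side by side, accumulating at $x=0$, so that packet
$k$ has the labels $(s_{k+1},s_k)$. We let $\bar u(0)=0$ and continue $\bar u$ affinely to
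$\bar u(L)=0$. We define $\bar u^n$ in the same way with the packets $k_0\le k\le n$ only.
Then $\bar u^n\to\bar u$ in $H^1$.

All solutions below are given by Theorem~\ref{th:exist}, so $\omega_L=0$. By
Lemma~\ref{lem:energy} and \eqref{eq:j} they obey bounds that do not depend on $n$ or
$k_0$. In packet $k$ we have $(v,w)=(t_k,-2)/(4+t_k^2)^{1/2}$ at $t=0$. Hence
$\abs v\le C(t+t_k)$, and \eqref{eq:DS} gives $w=-1+O(t+t_k)$. Until the label leaves we
therefore have
\begin{equation}\label{eq:packet}
  v=\tfrac12(t_k-t)+O\big((t+t_k)^2\big),\qquad \beta_\xi=v^2+w^2=1+O(t+t_k).
\end{equation}
By \eqref{eq:betaxi}, $\beta_\xi$ is constant afterwards. Moreover $\beta(t,0)=0$, so that
\begin{equation}\label{eq:Zint}
  \omega_0([0,t))+\int_0^t\abs{a_0}ds=Z(t)=\int_0^{\xi_0(t)}\beta_\xi\,d\xi .
\end{equation}

\emph{The first solution.} Take the initial function $\bar u^n$ and $a_0=-t^p$. We claim
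that $\xi_0(t_k)\ge s_k-s_{n+1}$ for $k_0\le k\le n+1$. This is clear for $k=n+1$. Suppose
that it holds for $k+1$ but not for $k$. Then all labels that leave between $t_k-t_k^2$ and
$t_k$ belong to packet $k$, and they have $v^2\le Ct_k^4$ by \eqref{eq:packet}. So
\eqref{eq:flux} gives
\begin{equation*}
  t_k^2(t_k/2)^p\le Ct_k^4\lambda_k=CMt_k^{p+3},
\end{equation*}
which is false if $k_0$ is large. By \eqref{eq:packet}, \eqref{eq:Zint} and
Lemma~\ref{lem:compact}, a subsequence converges to a solution with
\begin{equation}\label{eq:first}
  \omega_0([0,t_k])+\int_0^{t_k}t^p\,dt\ge(1-Ct_k)s_k,\qquad k\ge k_0 .
\end{equation}

\emph{The second solution.} Take the initial function $\bar u$ and the boundary velocity
$-((t-4t_n)^+)^p$. We claim that $\xi_0(2t_k)\le s_{k+1}$ for $k_0\le k\le n$. For $k=n$
nothing has left yet. Suppose that it holds for $k+1$ but not for $k$. Then all of packet
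$k+1$ leaves between $2t_{k+1}$ and $2t_k$. At these times $\abs v\ge t_{k+1}/4$ in that
packet, if $k_0$ is large. So \eqref{eq:flux} gives
\begin{equation*}
  \tfrac1{16}Mt_{k+1}^{p+1}\le(2t_k)^{p+1}=8^{p+1}t_{k+1}^{p+1},
\end{equation*}
contrary to the choice of $M$. Hence a subsequence converges to a solution with
\begin{equation}\label{eq:second}
  \omega_0([0,2t_k))+\int_0^{2t_k}t^p\,dt\le(1+Ct_k)s_{k+1},\qquad k\ge k_0 .
\end{equation}

By a diagonal argument both limits are global. They are reflecting, since $\omega_L=0$ and
$a_0<0$ for $t>0$. As $s_k=4^{p-1}s_{k+1}$ and $p>1$, \eqref{eq:first} and
\eqref{eq:second} are incompatible for all large $k$. For a conservative solution $u$
determines $P$ by \eqref{eq:sys}, and then $\omega_0$ by \eqref{eq:bal}. So the two
functions $u$ differ on $[0,2t_k]$ for all large $k$.
\end{proof}

\section{Solutions with prescribed incoming momentum}

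Finally we compare \eqref{eq:bc} with the boundary conditions of \cite{P,N}, where
$m_0=(u-u_{xx})(t,0)$ is given during inflow. For a smooth solution we may differentiate
\eqref{eq:sys} and set $x=0$. This shows that the momentum condition is equivalent to the
following equation for the slope $g=u_x(t,0)$:
\begin{equation}\label{eq:ricc}
  \dot g+\tfrac12g^2+P(t,0)=a_0(m_0+\kappa),\qquad a_0g=-\dot a_0-P_x(t,0).
\end{equation}
In this form it also makes sense for weak solutions of finite energy.

\begin{theorem}\label{th:momentum}
Let $a_0=1$ and $a_L=0$. Let $m_0$ be a constant and $\nu>0$, with
\begin{equation*}
  \nu^2=-2m_0-2\kappa-\tfrac12\kappa^2-\coth^2L .
\end{equation*}
Suppose that $u\in C([0,T]\times[0,L])\cap L^\infty(0,T;H^1)$ and
$P\in L^1(0,T;W^{2,1})$ solve \eqref{eq:sys} with these Dirichlet data, and that
\eqref{eq:ricc} holds in distributions with $g\in L^2_{\rm loc}(0,T)$. Then
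$T\le2\pi/\nu$, whatever the initial data.
\end{theorem}

\begin{proof}
We have $u^2(t,L-\delta)\le\delta\int_{L-\delta}^Lu_x^2\,dx$. Averaging the first equation
of \eqref{eq:sys} over $(L-\delta,L)$ and letting $\delta\to0$ therefore gives
$P_x(t,L)=0$. Since $f\ge-\kappa^2/4$ and $\int_0^LK(0,z)\,dz=1$, \eqref{eq:P} yields
$P(t,0)\ge g\coth L-\kappa^2/4$. By \eqref{eq:ricc}, $g$ is locally absolutely continuous
and
\begin{equation*}
  \dot g\le-\tfrac12\big((g+\coth L)^2+\nu^2\big).
\end{equation*}
Thus $\arctan((g+\coth L)/\nu)$ decreases at a rate of at least $\nu/2$, which is possible
only for a time $2\pi/\nu$.
\end{proof}

The theorem makes no assumption on the energy balance. It therefore excludes global
solutions under the momentum condition \eqref{eq:ricc} whether they are conservative or
not.

\end{document}
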